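# Absolutely indecomposable abelian groups exist exactly below the first ω-Erdős cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A module is *absolutely indecomposable* if it is indecomposable in every generic extension of the universe. Göbel and Shelah constructed absolutely indecomposable abelian groups in every infinite cardinality below the first ω-Erdős cardinal κ(ω). Whether they exist in all cardinalities has remained open. We prove that there are none of cardinality at least κ(ω). In fact, every abelian group of that size is a direct sum of infinitely many nonzero subgroups in every generic extension in which it is countable. We also find the exact bound for modules over rings of any given size.

## 1. Introduction

We work in ZFC. Rings are associative and unital, and generic extensions are by set forcing. The relation $\lambda\to(\omega)^{<\omega}_\mu$ means that every $c:[\lambda]^{<\omega}\to\mu$ has an infinite *homogeneous* set $I$, that is, one for which $c$ is constant on each $[I]^n$. The least $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$ is denoted $\kappa(\omega)$. If there is no such cardinal, we regard $\lambda<\kappa(\omega)$ as true for every $\lambda$.

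### The problem and previous results

Shelah [14] proved that there are arbitrarily large indecomposable abelian groups. His construction uses stationary sets, and Nadel [12] pointed out that such constructions need not survive forcing. This leads to the following question.

> Are there absolutely indecomposable abelian groups of every infinite cardinality?

Eklof and Shelah [2] claimed a positive answer, but the proof was withdrawn (see [4, 15]). A positive answer was announced again in the preprint [15]. Later papers coauthored by Shelah [1, 13] list the question as open, and Paolini and Shelah [13] call it "probably the most important problem in this area".

The best previous results are these.

* **Göbel and Shelah** [4, Corollary 5.1]. For every infinite $\lambda<\kappa(\omega)$ there is a torsion-free abelian group of cardinality $\lambda$ whose endomorphism ring is $\mathbb Z$ in every generic extension. Such a group is absolutely indecomposable.
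* **Eklof and Shelah** [2, Theorem 4]. A torsion-free abelian group of cardinality at least $\kappa(\omega)$ has, in some generic extension, an endomorphism that is not multiplication by a rational number. This result is unaffected by the withdrawal.
* **Asgharzadeh, Golshani and Shelah** [1]. An abelian group of cardinality at least $\kappa(\omega)$ has, in some generic extension, an injective endomorphism that is not surjective.
* **Paolini and Shelah** [13, Theorem 1.3]. In the opposite direction, there are absolutely Hopfian torsion-free abelian groups of every infinite cardinality.

Göbel and Shelah noted that a converse to their theorem would require producing nontrivial *idempotents*, and recorded Shelah's belief that this might be possible. We produce them.

### New results

**Theorem A.** *Let $\lambda$ be an infinite cardinal. There is an absolutely indecomposable abelian group of cardinality $\lambda$ if and only if $\lambda<\kappa(\omega)$.*

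The new direction is "only if". It follows from a stronger statement.

**Theorem B.** *Let $\mu$ be infinite and suppose $\lambda\to(\omega)^{<\omega}_\mu$. Let $R$ be a ring with $|R|\le\mu$ and let $M$ be an $R$-module of cardinality $\lambda$. Then, in every generic extension in which $M$ is countable,*
$$M=\bigoplus_{s<\omega}M^{(s)}$$
*for some nonzero submodules $M^{(s)}$.*

*Moreover, suppose we are given, in the ground model, elements $b_\xi\in M$ and additive subgroups $U_\xi\subseteq M$ for $\xi<\mu$. Then we may require that $b_\xi\in M^{(0)}$ and $U_\xi=\bigoplus_s(U_\xi\cap M^{(s)})$ for every $\xi$.*

The partition hypothesis is optimal for every $\mu$.

**Theorem C.** *Let $\lambda,\mu$ be infinite cardinals with $\lambda\not\to(\omega)^{<\omega}_\mu$. There is a module of cardinality $\lambda$ over the free ring $\mathbb Z\langle x_\xi:\xi<\mu\rangle$ whose endomorphism ring is $\mathbb Z$ in every generic extension.*

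### Method

The set-theoretic mechanism comes from Wilson's work on weakly remarkable cardinals [17, Lemmas 2.5 and 2.8], which builds on Silver [16] and Gitman and Schindler [3]. One shifts an ω-sequence of indiscernibles in a Skolem hull. Absoluteness and elementarity then give a generic self-embedding of the original structure. Conversely, the critical sequence of a generic self-embedding is a homogeneous set. Schimmerling had also observed that indiscernibles give the Eklof–Shelah endomorphisms (see [2, §3]).

A self-embedding does not by itself give a decomposition. The additional idea here is to use all the partial shifts together. Let $\sigma_i$ fix the first $i$ indiscernibles and move each of the others one place up. Then
$$(\sigma_1-\sigma_0)+(\sigma_3-\sigma_2)+(\sigma_5-\sigma_4)+\cdots$$
is a pointwise finite sum, and it is a nontrivial idempotent. We prove this in Section 2. Section 3 refines the construction to obtain infinitely many summands, and Section 4 transfers the decomposition from the hull to $M$. Section 5 proves Theorem C.

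We use two standard facts.

**Fact 1** (see [17, §1], and [6, §7] for background). Let $\mu\ge2$. If there is a cardinal $\eta$ with $\eta\to(\omega)^{<\omega}_\mu$, then the least such $\eta$ is inaccessible, exceeds $\mu$, and satisfies $\eta\to(\omega)^{<\omega}_\nu$ for all $\nu<\eta$.

Hence, for infinite $\mu$, the relation $\lambda\to(\omega)^{<\omega}_\mu$ implies $\lambda>\mu$ and $\lambda\to(\omega)^{<\omega}_{2^\mu}$. Also, $\lambda\to(\omega)^{<\omega}_{\aleph_0}$ holds whenever $\lambda\ge\kappa(\omega)$.

**Fact 2** (Mostowski absoluteness; see [5, Chapter 25]). A $\Sigma^1_1$ statement is absolute for transitive models of $\mathrm{ZFC}^-$ that contain its real parameter. Here $\mathrm{ZFC}^-$ is ZFC without Power Set, formulated with Collection.

## 2. Shift systems and the basic idempotent

For $i<\omega$ define $f_i:\omega\to\omega$ by $f_i(n)=n$ for $n<i$ and $f_i(n)=n+1$ for $n\ge i$. These maps satisfy the cosimplicial identities $f_jf_i=f_if_{j-1}$ for $i<j$.

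**Definition 2.1.** A *shift system* on an $R$-module $A$ consists of submodules $A_0\subseteq A_1\subseteq\cdots$ with union $A$, $R$-endomorphisms $\sigma_i$ of $A$ for $i<\omega$, and pairwise distinct elements $u_n\in A_{n+1}$, such that:

* **(S1)** $\sigma_j\sigma_i=\sigma_i\sigma_{j-1}$ for $i<j$;
* **(S2)** $\sigma_i$ is the identity on $A_n$ for $i\ge n$;
* **(S3)** $\sigma_i(A_n)\subseteq A_{n+1}$ for all $i,n$;
* **(S4)** $\sigma_i(u_n)=u_{n+1}$ for $i\le n$.

**Proposition 2.2.** *In a shift system, $p=\sum_{k<\omega}(\sigma_{2k+1}-\sigma_{2k})$ is an idempotent endomorphism different from $0$ and $1$.*

*Proof.* By (S2), only finitely many terms are nonzero at each element. So $p$ is an $R$-endomorphism.

Put $d_n=\sum_{i=0}^n(-1)^i\sigma_i$. Then $d_{n+1}d_n=0$ by the usual coboundary calculation. Indeed, by (S1), each term $\sigma_j\sigma_i$ with $i<j$ cancels the term $\sigma_i\sigma_{j-1}$, and this pairs off all the terms.

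Let $x\in A$, and choose an odd $n$ with $x\in A_n$. By (S2), on $A_{n+1}$ we have
$$p=-d_n=1-d_{n+1}.$$
Both $x$ and $px=-d_nx$ lie in $A_{n+1}$. Therefore
$$p^2x=(1-d_{n+1})(-d_nx)=-d_nx=px.$$
Finally, $pu_0=u_0-u_1\ne0$, while $pu_1=pu_3=0$ and $u_1\ne u_3$. Thus $p\neq0,1$. ∎

This proposition and the transfer argument of Section 4 already suffice for Theorem A.

## 3. Infinitely many summands

**Theorem 3.1.** *If $A$ carries a shift system, then $A=\bigoplus_{s<\omega}A^{(s)}$ for nonzero submodules $A^{(s)}$ such that:*

1. *$A_0\subseteq A^{(0)}$;*
2. *$U=\bigoplus_s(U\cap A^{(s)})$ for every additive subgroup $U$ that is invariant under all the $\sigma_i$.*

We decompose a module of Laurent series over $A$ into generalized eigenspaces. We then show that the projections have no pole at $t=0$, and set $t=0$.

### Step 1. An operator on Laurent series

Let $\Lambda=\mathbb Z[[t]]$ and $K=\Lambda[t^{-1}]$. Put
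$$W_n=A_n[[t]][t^{-1}],\qquad W=\bigcup_n W_n,\qquad L=\bigcup_n A_n[[t]]\subseteq W.$$
Then $W$ is a $K$-module with a commuting action of $R$, and each $\sigma_i$ acts on it coefficientwise. Taking constant terms identifies $L/tL$ with $A$.

Let $v$ be the 2-adic valuation on the positive integers, and set
$$a_i=t^{v(i+1)},\qquad\text{so that}\qquad(a_0,a_1,\dots)=(1,t,1,t^2,1,t,1,t^3,\dots).$$
Define $X:W\to W$ by
$$X=a_{n+1}+\sum_{i=0}^n(a_i-a_{i+1})\sigma_i\qquad\text{on }W_n.\tag{1}$$
The formulas for $n$ and $n+1$ agree on $W_n$ by (S2). So $X$ is well defined, is linear over both $K$ and $R$, and maps $W_n$ into $W_{n+1}$.

For $n,k\ge0$ let
$$P_{n,k}(z)=\prod_{j=1}^k(z-a_{n+j})\in\Lambda[z].$$
The next identity holds for any sequence $(a_i)$. For geometric sequences it is essentially the calculation behind Kapranov's $q$-differentials [7].

**Lemma 3.2.** *On $W_n$,*
$$P_{n,k}(X)=\sum_{0\le g_1\le\dots\le g_k\le n}\ \Bigl(\prod_{j=1}^k(a_{g_j}-a_{g_j+j})\Bigr)\,\sigma_{g_1}\cdots\sigma_{g_k}.\tag{2}$$

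*Proof.* We use induction on $k$. For $k=0$ both sides are the identity. Let $k\ge1$. The operator $P_{n,k-1}(X)$ maps $W_n$ into $W_{n+k-1}$, and on that module
$$X-a_{n+k}=\sum_{i=0}^{n+k-1}(a_i-a_{i+1})\sigma_i.$$
Multiplying formula (2) for $k-1$ on the left by this expression gives a sum indexed by pairs $(i,h)$. Here $0\le i\le n+k-1$ and $0\le h_1\le\dots\le h_{k-1}\le n$.

Put $h_0=0$ and $h_k=n$. The integer intervals
$$[h_{r-1}+r-1,\ h_r+r-1]\qquad(1\le r\le k)$$
partition $[0,n+k-1]$. So the pairs $(i,h)$ correspond bijectively to the pairs $(r,g)$ with $1\le r\le k$ and $0\le g_1\le\dots\le g_k\le n$. Under this correspondence, $i=g_r+r-1$, and $h$ is $g$ with its $r$th entry deleted. Applying (S1) $r-1$ times gives
$$\sigma_i\sigma_{h_1}\cdots\sigma_{h_{k-1}}=\sigma_{g_1}\cdots\sigma_{g_k}.$$

Fix $g$, and write $\alpha_j=a_{g_j}-a_{g_j+j}$ and $\beta_j=a_{g_j}-a_{g_j+j-1}$. For $i=g_r+r-1$ we have $a_i-a_{i+1}=\alpha_r-\beta_r$. The total coefficient belonging to $g$ is therefore the telescoping sum
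$$\sum_{r=1}^k\alpha_1\cdots\alpha_{r-1}(\alpha_r-\beta_r)\beta_{r+1}\cdots\beta_k=\prod_{j=1}^k\alpha_j-\prod_{j=1}^k\beta_j.$$
Since $\beta_1=0$, this proves (2). ∎

Now consider $a_g-a_{g+j}$ for $g\ge0$ and $j\ge1$. If $v(g+1)<v(j)$, then $v(g+1+j)=v(g+1)$, so the difference is zero. Otherwise both terms are divisible by $t^{v(j)}$. This has two consequences.

* **(a)** Every coefficient in (2) belongs to $t^{v(k!)}\Lambda$.
* **(b)** If $\ell$ is a power of $2$ greater than $n+1$, then $P_{n,\ell}(X)$ vanishes on $W_n$. Indeed, in each coefficient the factor with $j=\ell$ is zero.

### Step 2. Generalized eigenspaces

For $r\ne s$, the element $t^r-t^s$ is a unit of $K$. So the polynomials $z-t^s$, for $s<\omega$, are pairwise comaximal in $K[z]$. By (b) and the Chinese remainder theorem,
$$W=\bigoplus_{s<\omega}W^{(s)},\qquad W^{(s)}=\bigcup_m\ker(X-t^s)^m.$$
Let $E_s$ be the projection onto $W^{(s)}$. It is linear over $K$ and $R$.

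**Lemma 3.3.** *On each $W_n$, the projection $E_s$ is a finite $\Lambda$-linear combination of products of the $\sigma_i$, including the empty product. In particular, $E_sL\subseteq L$.*

*Proof.* Fix $n$ and $s$, and take $\ell$ as in (b). Write $P_{n,\ell}=\prod_r(z-t^r)^{m_r}$. Choose $e\in K[z]$ of degree less than $\ell$ such that
$$e\equiv1\pmod{(z-t^s)^{m_s}},\qquad e\equiv0\pmod{(z-t^r)^{m_r}}\quad(r\ne s).\tag{3}$$
Then $E_s=e(X)$ on $W_n$. Since $P_{n,k}$ is monic of degree $k$, we can write
$$e=\sum_{k<\ell}c_kP_{n,k},\qquad c_k\in K.$$
By (2) and (a), it suffices to show that $c_k\in t^{-v(k!)}\Lambda$.

We compute $c_k$ using residues of rational functions in $z$ over the field $\mathbb Q((t))$. The quotient $P_{n,i}/P_{n,k+1}$ is a polynomial if $i>k$. It equals $1/(z-a_{n+k+1})$ if $i=k$, and it is the reciprocal of a polynomial of degree at least $2$ if $i<k$. So the sum of its residues at finite points is $1$ if $i=k$, and $0$ otherwise.

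It follows that $c_k$ is the sum of the residues of $e/P_{n,k+1}$ at finite points. Since $P_{n,k+1}$ divides $P_{n,\ell}$, the congruences (3) give
$$c_k=\operatorname{Res}_{z=t^s}\frac{dz}{P_{n,k+1}(z)}=\operatorname{Res}_{y=0}\frac{t^s\,dy}{P_{n,k+1}(t^s(1+y))}.$$

Under the substitution $z=t^s(1+y)$,
$$z-t^r=\begin{cases}t^r\bigl(t^{s-r}(1+y)-1\bigr)&\text{if }r<s,\\ t^sy&\text{if }r=s,\\ t^s\bigl(1+y-t^{r-s}\bigr)&\text{if }r>s.\end{cases}$$
The bracketed factors in the first and third cases are units of $\Lambda[[y]]$. Hence $c_k\in t^{s-w}\Lambda$, where
$$w=\sum_{j=1}^{k+1}\min\{s,\,v(n+j+1)\}.$$
Among $k+1$ consecutive integers, at most $\lfloor k/2^i\rfloor+1$ are divisible by $2^i$. By Legendre's formula,
$$w\le\sum_{i=1}^s\bigl(\lfloor k/2^i\rfloor+1\bigr)\le v(k!)+s.$$
Thus $c_k\in t^{-v(k!)}\Lambda$. ∎

### Step 3. Setting $t=0$

*Proof of Theorem 3.1.* By Lemma 3.3, $L=\bigoplus_s(L\cap W^{(s)})$, both as a $\Lambda$-module and as an $R$-module. Reducing modulo $t$ gives
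$$A=\bigoplus_sA^{(s)},$$
where $A^{(s)}$ consists of the constant terms of the elements of $L\cap W^{(s)}$.

Again by Lemma 3.3, the projection onto $A^{(s)}$ acts on each $A_n$ as an integer linear combination of products of the $\sigma_i$. It therefore preserves every subgroup that is invariant under the $\sigma_i$. This proves clause 2.

On $W_0$, formula (1) gives $X=a_0=1$. Hence $A_0\subseteq A^{(0)}$, which is clause 1.

It remains to show that the summands are nonzero. By (1), (S2) and (S4),
$$Xu_n=a_{n+1}u_n+(1-a_{n+1})u_{n+1}.$$
If $n$ is odd, then $a_{n+1}=1$, so $Xu_n=u_n$. Thus $A^{(0)}$ contains the distinct elements $u_1$ and $u_3$.

For $s\ge1$, take $n=2^s-2$. Then $a_{n+1}=t^s$ and $n+1$ is odd, so
$$X(u_n-u_{n+1})=t^s(u_n-u_{n+1}).$$
Thus $0\ne u_n-u_{n+1}\in A^{(s)}$. ∎

## 4. Proofs of Theorems B and A

*Proof of Theorem B.* We may assume that the underlying set of $M$ is $\lambda$ and that the underlying set of $R$ is a cardinal at most $\mu$. Let
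$$D=\bigl(R,\ M,\ \langle b_\xi:\xi<\mu\rangle,\ \langle U_\xi:\xi<\mu\rangle\bigr).$$
Write $\Phi(D)$ for the assertion that $M$ has a decomposition with all the properties listed in the theorem.

This assertion is upward absolute. When $M$ and $\mu$ are countable, it is $\Sigma^1_1$ in any real coding $D$. Indeed, a decomposition is a subset of $\omega\times M$, and the requirements on it are arithmetical.

**The hull carries a shift system.** Let $\theta=(2^\lambda)^+$. Expand $(H(\theta),\in)$ by constants for $D$ and for all ordinals $\xi\le\mu$, and then by Skolem functions. The resulting structure $\mathfrak H$ has a language of size $\mu$.

Colour each finite subset of $\lambda$ by the type of its increasing enumeration in $\mathfrak H$. There are at most $2^\mu$ colours. By Fact 1, there are order indiscernibles $u_0<u_1<\cdots$ for $\mathfrak H$ in $\lambda$.

Let $N_n$ be the Skolem hull of $\{u_i:i<n\}$, and let $N=\bigcup_nN_n\prec\mathfrak H$. For Skolem terms $\tau$, put
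$$\sigma_i\bigl(\tau(u_{n_1},\dots,u_{n_k})\bigr)=\tau(u_{f_i(n_1)},\dots,u_{f_i(n_k)}).$$
By indiscernibility, $\sigma_i$ is a well-defined elementary embedding $N\to N$. It fixes $D$, each $\xi\le\mu$, and hence each element of $R$.

Put $A=M\cap N$ and $A_n=M\cap N_n$. These are $R$-submodules of $M$, and each $\sigma_i$ restricts to an $R$-endomorphism of $A$. Condition (S1) follows from the identities for the $f_i$, and (S2)–(S4) are immediate. Also, each $b_\xi$ lies in $A_0$, and each $U_\xi\cap A$ is invariant under the $\sigma_i$. Theorem 3.1 therefore shows that
$$\Phi\bigl(R,\ A,\ \langle b_\xi\rangle,\ \langle U_\xi\cap A\rangle\bigr)$$
holds in $V$.

Let $\pi:\bar N\to N$ be the inverse of the transitive collapse, and write $\pi(\bar D)=D$ and $\pi(\bar\lambda)=\lambda$. The map $\pi$ fixes $R$ and every ordinal at most $\mu$. It restricts to an isomorphism from $\bar D$ onto the data just displayed. Thus $\Phi(\bar D)$ holds in $V$.

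**The collapse forces $\Phi(D)$.** Suppose that some condition in $\operatorname{Col}(\omega,\lambda)$ forces $\neg\Phi(D)$. Then $H(\theta)$ satisfies this statement too, since it contains the forcing and all nice names for subsets of $\omega\times\lambda$. By elementarity, there is $q\in\operatorname{Col}(\omega,\bar\lambda)$ that forces $\neg\Phi(\bar D)$ over $\bar N$.

Let $g\subseteq\operatorname{Col}(\omega,\bar\lambda)$ be $V$-generic with $q\in g$. Then $\bar N[g]$ is a transitive model of $\mathrm{ZFC}^-$ in which $\bar\lambda$ and $\mu<\bar\lambda$ are countable and $\Phi(\bar D)$ fails. But $\Phi(\bar D)$ holds in $V$, hence in $V[g]$. This contradicts Fact 2 in $V[g]$. So $\operatorname{Col}(\omega,\lambda)$ forces $\Phi(D)$.

**Other extensions.** Let $V'$ be any generic extension in which $M$ is countable. Then $\mu$ is countable there as well. Let $G$ be $\operatorname{Col}(\omega,\lambda)$-generic over $V'$. We have shown that $\Phi(D)$ holds in $V[G]$, so it holds in $V'[G]$. By Fact 2 it holds in $V'$. ∎

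*Proof of Theorem A.* If $\lambda<\kappa(\omega)$, the required group exists by the theorem of Göbel and Shelah stated in the introduction. If $\lambda\ge\kappa(\omega)$, then $\lambda\to(\omega)^{<\omega}_{\aleph_0}$ by Fact 1. Theorem B, with $R=\mathbb Z$, shows that every abelian group of cardinality $\lambda$ is decomposable after forcing with $\operatorname{Col}(\omega,\lambda)$. ∎

## 5. Proof of Theorem C

We combine Silver's critical sequence argument [16], as used in [17, Lemma 2.8], with a coding of trees into modules in the spirit of [4].

Fix $c:[\lambda]^{<\omega}\to\mu$ with no infinite homogeneous set. The tree of finite increasing sequences with homogeneous range has no infinite branch, so it has a rank function. Hence $c$ has no infinite homogeneous set in any generic extension.

Let $\mathfrak B$ be the structure on $\lambda$ with the order $<$ and the following relations, for $1\le n<\omega$ and $\xi<\mu$:

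* $C_{n,\xi}(x_1,\dots,x_n)$ holds if and only if $c(\{x_1,\dots,x_n\})=\xi$.
* $Q_n(z,x_1,\dots,x_n,y_1,\dots,y_n)$ holds if and only if, for every finite $w\subseteq z$,
$$c(w\cup\{x_1,\dots,x_n\})=c(w\cup\{y_1,\dots,y_n\}).$$

**Lemma 5.1.** *In every generic extension, the only map $j:\lambda\to\lambda$ preserving the relations of $\mathfrak B$ is the identity.*

*Proof.* Suppose $j$ is another such map. It is strictly increasing. Let $\kappa_0$ be the least ordinal it moves, and let $\kappa_{m+1}=j(\kappa_m)$. Then $\kappa_0<\kappa_1<\cdots$.

Since $j$ preserves $c$ and fixes every ordinal below $\kappa_0$, we have $Q_n(\kappa_0,\bar x,j\bar x)$ for every $n$-tuple $\bar x$. Applying $j^m$ gives
$$Q_n(\kappa_m,j^m\bar x,j^{m+1}\bar x).$$
Given a finite $F\subseteq\omega$, let $\bar x$ list the $\kappa_{i-m}$ for $i\in F$ with $i\ge m$, and let $w=\{\kappa_i:i\in F,\ i<m\}$. We obtain
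$$c(\{\kappa_i:i\in F\})=c(\{\kappa_{f_m(i)}:i\in F\}).$$
If $\bar x$ is empty, this equality is trivial.

Every $k$-element subset of $\omega$ is the image of $\{0,\dots,k-1\}$ under a composition of maps $f_m$. So $\{\kappa_i:i<\omega\}$ is homogeneous, a contradiction. ∎

Let $M$ be the free abelian group with basis $\{e_\rho:\rho\in\lambda^{<\omega}\}$. It has cardinality $\lambda$. Consider the following operators on $M$.

* The truncation $\partial$ is given by $\partial e_{\rho^\frown\alpha}=e_\rho$ and $\partial e_\emptyset=0$.
* Let $n<\omega$, and let $\varphi$ be either "true" or an atomic formula of $\mathfrak B$, possibly an equality, with variables among $x_0,\dots,x_{n-1}$. The projection $T_{n,\varphi}$ fixes $e_\rho$ if $\rho$ has length $n$ and $\mathfrak B\models\varphi(\rho)$. It sends every other basis element to $0$.

There are at most $\mu$ such operators. Make $M$ a module over $\mathbb Z\langle x_\xi:\xi<\mu\rangle$ by letting the generators act as these operators, with each operator used at least once.

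Let $h$ be a module endomorphism of $M$ in a generic extension, and write $h(e_\rho)=\sum_\nu h_{\rho,\nu}e_\nu$. Since $h$ commutes with the projections, we have:

$(*)$ If $h_{\rho,\nu}\ne0$, then $\nu$ has the same length as $\rho$ and satisfies every atomic formula that $\rho$ satisfies.

Since $h$ commutes with $\partial$, for every $\alpha<\lambda$ we have
$$h_{\rho,\nu}=\sum_{\beta<\lambda}h_{\rho^\frown\alpha,\,\nu^\frown\beta}.\tag{4}$$

Suppose $h_{\rho,\nu}\ne0$ for some $\rho\ne\nu$. Pass to a further extension in which $\lambda$ is countable, and extend $\rho$ to an enumeration $\langle\alpha_i:i<\omega\rangle$ of $\lambda$, allowing repetitions. Using (4) repeatedly, extend $\nu$ to a sequence $\langle\beta_i:i<\omega\rangle$ such that
$$h_{\langle\alpha_i:i<n\rangle,\,\langle\beta_i:i<n\rangle}\ne0$$
for every $n$ at least the length of $\rho$. By $(*)$, the assignment $\alpha_i\mapsto\beta_i$ is a well-defined map preserving the relations of $\mathfrak B$. It is not the identity, because $\rho\neq\nu$. This contradicts Lemma 5.1.

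Thus $h$ is diagonal. Equation (4) now gives $h_{\rho,\rho}=h_{\rho^\frown\alpha,\rho^\frown\alpha}$ for all $\rho$ and $\alpha$. So $h$ is multiplication by the integer $h_{\emptyset,\emptyset}$. ∎

## 6. Consequences

**Corollary 6.1.**

1. *There is an ω-Erdős cardinal if and only if the cardinalities of absolutely indecomposable abelian groups are bounded.*
2. *There is a proper class of ω-Erdős cardinals if and only if, for every ring $R$, the cardinalities of absolutely indecomposable $R$-modules are bounded.*

*Proof.* The two large cardinal assertions are equivalent, respectively, to the existence of $\kappa(\omega)$ and to $\forall\mu\,\exists\lambda\ \lambda\to(\omega)^{<\omega}_\mu$; see [17, §1]. Clause 1 follows from Theorem A, and clause 2 from Theorems B and C. ∎

The approach in [2] was to construct large groups whose only automorphisms, in every generic extension, are $\pm1$. This too is impossible from $\kappa(\omega)$ on.

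**Corollary 6.2.** *A torsion-free abelian group of cardinality at least $\kappa(\omega)$ has $2^{\aleph_0}$ automorphisms in every generic extension in which it is countable.*

*Proof.* Choose a sign independently on each summand given by Theorem B. ∎

Finally, Theorem 3.1 has a consequence that mentions neither forcing nor large cardinals.

**Corollary 6.3.** *Let $R$ be a countable ring and let $\psi$ be an $L_{\omega_1\omega}$-sentence in the language of $R$-modules. If $\psi$ holds in some module of cardinality at least $\beth_{\omega_1}$, then it holds in a countable module that is a direct sum of infinitely many nonzero submodules.*

*Proof.* By Morley's theorem [11] (see also [8, 10]), some $R$-module satisfying $\psi$ has an expansion in a countable language that is generated by an ω-sequence of distinct order indiscernibles. The partial shifts of this sequence give a shift system, exactly as in Section 4. Apply Theorem 3.1. ∎

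## References

For the basic forcing facts used above, see [5] or [9].

1. M. Asgharzadeh, M. Golshani and S. Shelah, *Expressive power of infinitary logic and absolute co-Hopfianity*, arXiv:2309.16997.
2. P. C. Eklof and S. Shelah, *Absolutely rigid systems and absolutely indecomposable groups*, in: Abelian Groups and Modules, Birkhäuser, 1999, 257–268; arXiv:math/0010264.
3. V. Gitman and R. Schindler, *Virtual large cardinals*, Ann. Pure Appl. Logic 169 (2018), 1317–1334.
4. R. Göbel and S. Shelah, *Absolutely indecomposable modules*, Proc. Amer. Math. Soc. 135 (2007), 1641–1649; arXiv:0711.3011.
5. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
6. A. Kanamori, *The Higher Infinite*, second edition, Springer, 2003.
7. M. M. Kapranov, *On the q-analog of homological algebra*, arXiv:q-alg/9611005.
8. H. J. Keisler, *Model Theory for Infinitary Logic*, North-Holland, 1971.
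9. K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
10. D. Marker, *Lectures on Infinitary Model Theory*, Cambridge University Press, 2016.
11. M. Morley, *Omitting classes of elements*, in: The Theory of Models, North-Holland, 1965, 265–273.
12. M. Nadel, *Scott heights of abelian groups*, J. Symbolic Logic 59 (1994), 1351–1359.
13. G. Paolini and S. Shelah, *On the existence of uncountable Hopfian and co-Hopfian abelian groups*, Israel J. Math. 257 (2023); arXiv:2107.11290.
14. S. Shelah, *Infinite abelian groups, Whitehead problem and some constructions*, Israel J. Math. 18 (1974), 243–256.
15. S. Shelah, *Indecomposable explicit abelian group*, preprint, arXiv:1308.2394.
16. J. H. Silver, *A large cardinal in the constructible universe*, Fund. Math. 69 (1970), 93–100.
17. T. M. Wilson, *Weakly remarkable cardinals, Erdős cardinals, and the generic Vopěnka principle*, arXiv preprint, July 2018.
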